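# Solovay's inaccessible for Suslin ccc ideals: in the plane, Cohen forcing is the only exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horowitz and Shelah proved that, over Zermelo set theory, Lebesgue measurability of the $\mathbf\Sigma^1_3$ sets has the consistency strength of an uncountable strong limit cardinal, and of an inaccessible cardinal if countable choice is added. We extend this from the null ideal to every Suslin ccc ideal $I$ that is not of Cohen type, measuring subsets of the plane by the Fubini product $I\otimes I$. For ideals of Cohen type there is no increase in strength, so this is a complete classification. It also holds over ZF+DC. For ideals that add a dominating real, $\mathbf\Sigma^1_2$ subsets of the line already suffice.

## 1. Introduction

### Previous results

Solovay [So] used an inaccessible cardinal to make all sets of reals Lebesgue measurable. Shelah [Sh1] showed that the inaccessible is needed already for $\mathbf\Sigma^1_3$ sets, but is not needed for the Baire property. Raisonnier [Ra] simplified the lower bound; see [DK] for recent work on his method.

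Let Z be Zermelo set theory and ZC be Z with choice. The main theorem of Horowitz and Shelah [HS, Conclusion 24] says:

* Z + "all $\mathbf\Sigma^1_3$ sets (or all sets) are Lebesgue measurable" is equiconsistent with ZC + "there is an uncountable strong limit cardinal".
* With dependent choice added, it is equiconsistent with ZC + "there is an inaccessible cardinal". Countable choice suffices for the lower bound.

They ask what happens when random forcing is replaced by another Suslin ccc forcing. Rosłanowski and Shelah [RS, Problem 5.7] had conjectured that, in the usual setting, such regularity properties always have the strength either of ZFC or of an inaccessible, and had asked for the dividing line.

The other lower bounds that I know concern particular forcings and forcings that contain them. Brendle and Löwe [BL1, BL2] obtained an inaccessible from $\mathbf\Sigma^1_2$ regularity for Hechler forcing and for eventually different forcing. Golshani, Horowitz and Shelah [GHS] treated Suslin ccc forcings that add a Hechler real.

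### Definitions

A forcing $Q$ is *Suslin* if its domain, order and incompatibility relation are analytic. A *Suslin ccc ideal* is an ideal
$$I=\{B\subseteq 2^\omega\text{ Borel}:\ \Vdash_Q\eta\notin B\},$$
where $Q$ is Suslin ccc and $\eta$ is any name for a real. Members of $I$ are *small* and other Borel sets are *positive*. "Almost every" (a.e.) means outside a small set. Put $\mathbb B_I=\mathrm{Borel}/I$. We say that $I$

* is *nontrivial* if the complement of every countable set is positive;
* is *of Cohen type* if $\mathbb B_I$ has a countable dense subset, so that apart from atoms it is trivial or the Cohen algebra;
* *adds an unbounded real* if there are a positive $P$ and a Borel $f:P\to\omega^\omega$ such that $\{c\in P:f(c)\le y\}$ is small for every $y$;
* *adds a dominating real* if there are a positive $P$ and a Borel $f:P\to\omega^\omega$ such that, for every $y$, $y\le^* f(c)$ for a.e. $c\in P$.

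An ideal that is not of Cohen type is nontrivial.

The *plane* is $2^\omega\times2^\omega$. The Fubini product $I\otimes J$ consists of the Borel subsets $B$ of the plane such that $B_c\in J$ for $I$-a.e. $c$. A set $A$ is *measurable* for an ideal if $A\triangle B\subseteq N$ for some Borel $B$ and some small $N$.

We write $(*)$ for the statement
$$2^\omega\cap L[r]\text{ is countable for every real }r.\tag{$*$}$$

### New results

**Theorem A (Z).** Let $I,J$ be Suslin ccc ideals, with $I$ nontrivial and $J$ not of Cohen type.

1. If every $\mathbf\Sigma^1_3$ subset of the plane is $I\otimes J$-measurable, then $(*)$ holds.
2. If $I$ adds an unbounded real, then $I\otimes J$-measurability of all $\mathbf\Sigma^1_2$ sets is equivalent to $(*)$.
3. If $J$ adds a dominating real, then $J$-measurability of all $\mathbf\Sigma^1_2$ subsets of $2^\omega$ is equivalent to $(*)$.

Consider the following statements, where $I,J$ range over Suslin ccc ideals.

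* **Some:** for some $I$ not of Cohen type, every $\mathbf\Sigma^1_3$ subset of the plane is $I\otimes I$-measurable.
* **All:** for all $I,J$, every subset of the plane is $I\otimes J$-measurable.
* **Cohen:** for all $I,J$ of Cohen type, every subset of the plane is $I\otimes J$-measurable.

**Theorem B.** The theories in each line are equiconsistent.

1. Z + Some; Z + All; ZC + "there is an uncountable strong limit cardinal".
2. Z + AC$_\omega$ + Some; Z + DC + All; ZC + "there is an inaccessible cardinal".
3. Z + DC + Cohen; Z.

Lines 2 and 3 also hold with ZF and ZFC in place of Z and ZC.

The theorem of [HS] is the case of the null ideal, whose Fubini square is isomorphic to itself. Their weakest notion of measurability only asks for $A\triangle B_1\subseteq B_2$ with $B_2$ of arbitrarily small measure. For the classes considered here this is equivalent to ours: given $A\subseteq[0,1)$, apply it to $A+\mathbb N$, translate the pieces back to $[0,1)$, and use Borel–Cantelli.

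No measure, invariance, homogeneity or Fubini property is assumed in Theorems A and B. They apply, for example, to the null ideal of Talagrand's submeasure [Ta2]. The classification is for measurability in the plane. For the line we prove Theorem A(3) and Corollary C in §6, but we do not settle the case of an arbitrary ideal.

The proof uses the two coordinates for different purposes. The second gives a generic function that avoids each old function. The first gives generic finite colourings of $2^\omega$. Together they cover the reals of $L[r]$ by countably many very thin closed sets (Lemma 4.1).

## 2. Preliminaries

### Working in Z

Borel sets and functions come with codes, and sequences of Borel sets come with sequences of codes. Z contains second-order arithmetic with full comprehension. So Suslin's theorem, $\mathbf\Sigma^1_1$-boundedness, Kondô's uniformization theorem and Shoenfield absoluteness are available [Si]. Other classical facts can be found in [Ke].

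In Z, ordinals and transitive sets are represented by well-orders and well-founded extensional relations. With this reading one can construct $L[r]$. It is a model of ZC+GCH in which every cardinal has a successor ([HS, §4]; see also [Ma]).

Let $\mathrm{ZFC}_n$ be ZFC without Power Set (with Collection and well-ordering), plus "$\mathcal P^n(\omega)$ exists". The level of $L[r]$ at its $\aleph_{n+1}$ satisfies $\mathrm{ZFC}_n$ and contains all its reals.

A *model* will mean a countable transitive model of $\mathrm{ZFC}_5$ containing the codes of the forcings and names under discussion. Every real lies in a model. Without choice, "$Q$ is Suslin ccc and $\eta$ is a name" means that every model thinks so. Under ZFC this is the usual meaning, by the absoluteness of the ccc for Suslin forcings [JS].

We use three standard facts.

**(F1) Smallness is absolute.** Maximality of a countable antichain is $\mathbf\Pi^1_1$. So if $M\subseteq M'$ are models, a $Q$-generic filter over $M'$ restricts to one over $M$. It follows that "$B\in I$" has the same truth value in all models containing the code of $B$. In Z we take this as the definition of $I$. In particular, $I$ is closed under unions of coded sequences.

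A real is *generic over $M$* if it avoids all small sets coded in $M$. Such reals correspond to the $M$-generic filters on $\mathbb B_I^M$. The nongeneric reals form a small Borel set.

**(F2)** For a sequence $(B_n)$ coded in $M$, the set $\{A\subseteq\omega:\bigcap_{n\in A}B_n\notin I\}$ is analytic, with one definition valid in $M$ and in the universe.

Indeed, choose in $M$ a maximal antichain $E_n$ among the conditions forcing $\eta\notin B_n$. The intersection is positive iff some condition is incompatible with every member of $\bigcup_{n\in A}E_n$.

**(F3)** If a Borel subset $B$ of the plane is coded in $M$, there is a Borel $C$ coded in $M$ such that, for all $c$ that are $I$-generic over $M$,
$$B_c\notin J\iff c\in C.$$

This follows from the forcing theorem and (F1), since $M[c]$ is a model. Hence $B\in I\otimes J$ iff $C\in I$ iff $B_c\in J$ for all generic $c$. So $I\otimes J$ is also closed under unions of coded sequences.

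**Transfer.** Consider a statement "for every real $y$, $\Phi(y)$", where $\Phi(y)$ is an arithmetical combination of assertions that Borel sets, coded absolutely from $y$ and fixed parameters, are small. By (F1), it holds iff it holds in every model containing the parameters. It is therefore $\mathbf\Pi^1_2$, and it transfers between $L[r]$ and the universe when its parameters are in $L[r]$.

### Four general lemmas

**Lemma 2.1.** Let $P$ be $J$-positive and $\pi:P\to2^\omega$ Borel. Then the *image ideal* $J'=\{B:\pi^{-1}B\in J\}$ is a Suslin ccc ideal. If $\pi^{-1}A$ is $J$-measurable, then $A$ is $J'$-measurable.

*Proof.* For the first assertion, restrict the forcing below a maximal antichain of conditions forcing $\eta\in P$, and use the name $\pi(\eta)$.

Let $\pi^{-1}A\triangle B\subseteq N\in J$, and let $M$ be a model containing the codes. In $M$, taking preimages embeds $\mathbb B_{J'}$ completely in $\mathbb B_J{\restriction}P$. So every $J'$-generic $z$ over $M$ is $\pi(g)$ for some $J$-generic $g\in P$. For such $z$,
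$$z\in A\iff z\in\pi[(P\cap B)\setminus N]\iff z\notin\pi[P\setminus(B\cup N)].$$
By Suslin's theorem, the set of generic members of $A$ is Borel. ∎

For a tree $T$, let $T_s$ be the set of its branches that extend $s$.

**Lemma 2.2.** Let $G$ be positive for a Suslin ccc ideal or for a product of two such ideals, and let $F:G\to\omega^\omega$ be Borel. There are a nonempty pruned tree $T$ on $\omega$ and a continuous $\rho:[T]\to G$ such that $F\circ\rho$ is continuous and $\rho[T_s]$ is a positive Borel set for every $s\in T$.

*Proof.* By the Lusin–Suslin theorem, the graph of $F$ is a one-to-one continuous image of a closed set $[S]$, and the images of the sets $S_s$ are Borel. These objects can be constructed in a model, and their properties are absolute. Let $\rho$ be the first coordinate of this map, and put $T=\{s:\rho[S_s]\text{ is positive}\}$. Then $T$ is pruned, and $\rho[T_s]$ differs from $\rho[S_s]$ by a countable union of small sets. ∎

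Say that the $\mathbf\Sigma^1_2$ sets are *simultaneously $J$-measurable* if, for each $\mathbf\Sigma^1_2$ set $A\subseteq\omega\times2^\omega$, there are a sequence of Borel sets $B_n$ and an $N\in J$ with $A_n\triangle B_n\subseteq N$ for all $n$. Without choice this needs an argument.

**Lemma 2.3.** If $R\times2^\omega$ is $I\otimes J$-measurable, then $R$ is $I$-measurable. If $I$ is nontrivial and all $\mathbf\Sigma^1_2$ subsets of the plane are $I\otimes J$-measurable, then the $\mathbf\Sigma^1_2$ sets are simultaneously $J$-measurable.

*Proof.* If $B,N$ witness the measurability of $R\times2^\omega$, then $R$ agrees with the set $C$ of (F3) on the reals generic over a model containing $B,N$.

For the second assertion, take disjoint $I$-positive sets $P_n$. Let $B,N$ witness the measurability of $\bigcup_nP_n\times A_n$. Using an enumeration of a model containing these codes, choose generic reals $c_n\in P_n$. Then $A_n\triangle B_{c_n}\subseteq\bigcup_mN_{c_m}\in J$. ∎

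The next argument is of the kind used by Ikegami [Ik].

**Lemma 2.4.** Suppose the $\mathbf\Sigma^1_2$ sets are simultaneously $J$-measurable. Then for every $r$, the union $W_r$ of all $J$-small sets coded in $L[r]$ is contained in a small set.

*Proof.* We may assume that $r$ codes $J$. Let $R(g,z)$ say that $z$ codes a model of the form $L_\alpha[r]$ over which $g$ is not generic. This relation is $\mathbf\Pi^1_1$ and has domain $W_r$. So $W_r$ is measurable. If the lemma fails, $W_r$ contains a positive Borel set $G$.

Uniformize $R$ by a function $z(g)$ with $\mathbf\Pi^1_1$ graph. Apply simultaneous measurability to the sets $\{g\in G:z(g)(n)=1\}$. After removing a small set from $G$, the function $z$ is Borel on $G$. By boundedness, the models coded by $z[G]$ have height below some countable ordinal. They are therefore all contained in one model $M$. No member of $G$ is generic over $M$, which is impossible. ∎

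## 3. The structure of Suslin ccc ideals

The lemmas of this section are proved in $\mathrm{ZFC}_{10}$. They will be applied in $L[r]$ and transferred. Lemma 3.4 is also valid in Z, with the same proof.

We use the usual description of comeagre sets ([Ta1]; [BJ, §2.2]). Every comeagre subset of $2^\omega$ contains, for some $w\in2^\omega$ and some partition of $\omega$ into intervals, all reals that agree with $w$ on infinitely many of the intervals.

Call a Borel map $a:P\to\mathcal P(\omega)$ *hitting* if, for every infinite $A\subseteq\omega$, the set $a(g)\cap A$ is infinite for a.e. $g\in P$.

**Lemma 3.1.** For every Borel $a:P\to[\omega]^\omega$ there is an interval partition $(\Lambda_k)$ such that $g\mapsto\{k:a(g)\cap\Lambda_k\ne\emptyset\}$ is hitting.

*Proof.* Let $\mathcal Z$ be the family of $A$ such that $\{g\in P:a(g)\cap A\text{ is finite}\}$ is positive. It is analytic by (F2), and it is closed under subsets and finite changes. So it is meagre or comeagre.

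If it is comeagre, then for some interval partition it contains every set that misses infinitely many intervals. Take an uncountable almost disjoint family $(A_\alpha)$. The sets
$$\{g\in P:a(g)\subseteq^*\textstyle\bigcup_{k\in A_\alpha}\Lambda_k\}$$
are positive and pairwise disjoint, contradicting the ccc.

So $\mathcal Z$ is meagre. Since it is closed under subsets, there is an interval partition such that no union of infinitely many intervals is in $\mathcal Z$. This partition works. ∎

**Lemma 3.2.** If $J$ adds a dominating real, there are a positive $P$ and a hitting $a:P\to[\omega]^\omega$ that is also *sparse*: for every $\varphi\in\omega^\omega$ and a.e. $g\in P$, all but finitely many consecutive elements $m<n$ of $a(g)$ satisfy $n>\varphi(m)$.

*Proof.* Let $f$ be dominating on $P$. The recursion $n_0=0$, $n_{i+1}=n_i+f(g)(n_i)+1$ defines a sparse map $a_0(g)=\{n_i:i<\omega\}$. Apply Lemma 3.1 to get a hitting map $a$. To see that $a$ is sparse for $\varphi$, use the sparseness of $a_0$ for the function that equals $\max\Lambda_{\varphi(k)}$ on $\Lambda_k$. ∎

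The next lemma is a weak form of Shelah's theorem [Sh2] that a Suslin ccc forcing adding an unbounded real adds a Cohen real. We give a direct proof.

**Lemma 3.3.** If $I$ adds an unbounded real, there are a positive $P_1$ and a Borel $u:P_1\to\omega^\omega$ such that, for every $y\in\omega^\omega$ and a.e. $c\in P_1$, $u(c)(k)=y(k)$ for infinitely many $k$.

*Proof.* Let $f$ be unbounded on $P_1$. We look for $u$ of the form $u(c)(m)=\chi(m,f(c)(m))$, where $\chi:\omega^2\to\omega$.

Suppose no $\chi$ works. After changing a counterexample $y$ at finitely many places, we find for every $\chi$ a $y$ such that
$$B(\chi,y)=\{c\in P_1:\forall m\ \chi(m,f(c)(m))\ne y(m)\}$$
is positive. This relation between $\chi$ and $y$ is analytic by (F2). By the Jankov–von Neumann theorem there is a choice $\chi\mapsto y_\chi$ that is continuous on a set $\Omega=\bigcap_jU_j$, with each $U_j$ dense and open.

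At stage $j$ we have finite functions $\sigma_s$, for $s\in2^j$, with a common square domain. The sequence $y_\chi{\restriction}j$ has a constant value $y_s$ for $\chi\in\Omega$ extending $\sigma_s$.

To pass to stage $j+1$, start with $\sigma_{s0}=\sigma_{s1}=\sigma_s$ and treat the $t\in2^{j+1}$ one at a time. When $t$ is treated, extend $\sigma_t$ to a larger square so that it guarantees $\chi\in U_j$ and decides $y_\chi{\restriction}(j+1)$. Extend every other $\sigma_{t'}$ to the same square, giving each new point $(m,n)$ with $m<j$ the value $y_{t'\restriction j}(m)$.

Each $z\in2^\omega$ determines a limit $\chi_z\in\Omega$. Write $y_z=y_{\chi_z}$. Only one node is treated at a time. So for $z\ne z'$ and each $m$, all but finitely many $n$ satisfy
$$\chi_z(m,n)=y_z(m)\quad\text{or}\quad\chi_{z'}(m,n)=y_{z'}(m).$$
Hence $f$ is bounded on $B(\chi_z,y_z)\cap B(\chi_{z'},y_{z'})$, and this intersection is small. We have an uncountable antichain, a contradiction. ∎

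**Lemma 3.4.** If a model thinks that $\mathbb B_J{\restriction}P$ has a countable dense subset, then it has one.

*Proof.* In the model, let $\mathcal A$ be a countable algebra of Borel subsets of $P$ that contains the relatively clopen sets and whose positive members are dense. Consider the statement:

> If $E\subseteq\mathcal A$, and every positive member of $\mathcal A$ has positive intersection with a member of $E$, then $P\setminus\bigcup E$ is small.

It holds in the model and is $\mathbf\Pi^1_1$ by (F2). So it holds in every larger model.

Work in a larger model, modulo $J$. Consider the Borel $B\subseteq P$ such that both $B$ and $P\setminus B$ are unions of members of $\mathcal A$. This class is closed under complements. It is also closed under countable unions $\bigcup B_n$: apply the statement to the members of $\mathcal A$ that are contained in some $B_n$ or disjoint from all $B_n$. So it contains all Borel subsets of $P$, and $\mathcal A$ is dense. Finally, every Borel code lies in some larger model. ∎

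The first step of the next proof is Shelah's theorem [Sh3] that a nowhere Cohen Suslin ccc forcing makes the old reals meagre.

**Lemma 3.5.** Suppose $J$ is not of Cohen type and adds no dominating real. There are a positive $P_2$, integers $h(k)\ge2$, and a Borel $e:P_2\to\prod_k(h(k)\cup\{\bot\})$ such that:

* **(E1)** For every $y\in\prod_kh(k)$ and a.e. $g\in P_2$, $e(g)(k)=y(k)$ for only finitely many $k$.
* **(E2)** The map $g\mapsto\{k:e(g)(k)\ne\bot\}$ is hitting.

*Proof.* By the ccc there is a positive $P_2$ such that $\mathbb B_J{\restriction}P$ has no countable dense subset for any positive $P\subseteq P_2$.

*Step 1. There is a Borel $D$ in the plane such that $\{g:(g,y)\in D\}$ is small for every $y$, and $D_g$ is comeagre for a.e. $g\in P_2$.*

Take a model $M$ of $\mathrm{ZFC}_6$ containing $P_2$. Identify $(2^\omega\cap M)^\omega$, with the factors discrete, with a dense $G_\delta$ subset of $2^\omega$. If $y$ in this space is $M$-generic for $\mathrm{Coll}(\omega,2^\omega)^M$, then $M[y]$ is a model. Let $D$ consist of the pairs $(g,y)$ such that $y$ is such a generic and $g$ is not $J$-generic over $M[y]$. There are only countably many names in $M$, so $D$ is Borel by the forcing theorem and Suslin's theorem. Its horizontal sections are small.

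Let $g\in P_2$ be generic over $M$, and let $y$ be generic over $M[g]$ for the same collapse. For fixed $g$, such $y$ form a comeagre set. So it suffices to show that $(g,y)\in D$.

Suppose not. Let $\mathbb P$ be the poset of nonzero elements of $\mathbb B_J^M$, which is countable in $M[y]$. By the product lemma, $g$ is $\mathbb P$-generic over $M[y]$. So some $p\le P_2$ in $\mathbb P$ forces over $M[y]$ that $\dot g$ avoids all small sets coded in $M[y]$.

In $M[y]$, the map $B\mapsto p\wedge\|\dot g\in B\|$ is then a $\sigma$-homomorphism from $\mathbb B_J$ to the completion of $\mathbb P{\restriction}p$. Its range contains $\mathbb P{\restriction}p$, and its kernel is principal by the ccc. Hence $M[y]$ thinks that $\mathbb B_J{\restriction}P$ has a countable dense subset for some positive $P\subseteq P_2$. This contradicts Lemma 3.4.

*Step 2.* Apply the description of comeagre sets to $D_g$ in $M'[g]$, where $M'$ is a model containing $D$, and take names. This gives Borel maps $w:P_2\to2^\omega$ and $f:P_2\to\omega^\omega$, with $f(g)(n)>n$, such that for a.e. $g$ the set $D_g$ contains every real agreeing with $w(g)$ on infinitely many intervals $[n,f(g)(n))$. Thus each fixed real agrees with $w(g)$ on only finitely many of these intervals, for a.e. $g$.

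The map $f$ is not dominating on any positive set. By a maximal antichain and diagonalization, there is $F\in\omega^\omega$, with $F(n)>n$, such that
$$a(g)=\{n:f(g)(n)<F(n)\}$$
is infinite for a.e. $g$. Remove the exceptional set and apply Lemma 3.1. Passing to a subsequence of the $\Lambda_k$ preserves the hitting property. So we may assume that there are disjoint intervals $\Delta_k$ with $[n,F(n))\subseteq\Delta_k$ for all $n\in\Lambda_k$.

Identify $h(k)$ with $2^{\Delta_k}$. Let $e(g)(k)=w(g){\restriction}\Delta_k$ if $a(g)$ meets $\Lambda_k$, and let $e(g)(k)=\bot$ otherwise. Then (E2) holds. For (E1), join the $y(k)$ into one real $z$. Whenever $e(g)(k)=y(k)$, the real $z$ agrees with $w(g)$ on $[n,f(g)(n))$ for some $n\in\Lambda_k$. ∎

For ideals that add no unbounded real we use two published theorems.

* **Todorcevic [To].** A weakly distributive complete Boolean algebra carries a strictly positive continuous submeasure if its nonzero elements are a countable union of sets containing no infinite antichain.
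* **Kalton–Roberts [KR].** Suppose a submeasure $\nu$ is *uniformly exhaustive*: for each $\delta>0$ there is a finite bound on the size of disjoint families with $\nu\ge\delta$. Then $\nu$ is equivalent to a finitely additive measure, in the sense that the two tend to $0$ on the same sequences.

Versions of the next lemma appear in [FZ] and [BJP].

**Lemma 3.6.** Suppose $I$ adds no unbounded real. Then every positive set contains a positive compact set, and $\mathbb B_I$ carries a strictly positive continuous submeasure. The first assertion is provable in $\mathrm{ZFC}_5$.

*Proof.* By the ccc, for each Borel $f:2^\omega\to\omega^\omega$ there is $F$ with $f(c)\le^*F$ a.e. So $\mathbb B_I$ is weakly distributive.

Consider the Borel sets that contain an $F_\sigma$ set with small difference. This class contains the clopen sets and is closed under countable unions. It is also closed under countable intersections. Indeed, if $K_{n,i}$ is compact and increasing in $i$, then for a suitable $F$ the set $\bigcap_n\bigcup_iK_{n,i}$ is almost equal to $\bigcup_{F'=^*F}\bigcap_nK_{n,F'(n)}$. This proves the first assertion.

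Write $B_i\to0$ if $\limsup_iB_i$ is small. Weak distributivity gives a diagonal property: if $B_{j,i}\to0$ as $i\to\infty$ for each $j$, then $B_{j,i(j)}\to0$ for some choice of $i(j)$.

By (F2), the positive compact sets are the range of a continuous map $z\mapsto K_z$ on $\omega^\omega$. Call $S\subseteq\omega^\omega$ *good* if $\{K_z:z\in S\}$ contains no infinite antichain. By Todorcevic's theorem, it suffices to cover $\omega^\omega$ by countably many good sets.

Suppose this is impossible. Remove all basic open sets that can be so covered. This leaves a nonempty closed set $S$ with no good nonempty relatively open subset. List the nonempty basic relatively open sets as $S_j$, each infinitely often.

For each $j$ take an antichain $(K_{z_{j,i}})_i$ with $z_{j,i}\in S_j$. Each compact set is a decreasing intersection of clopen sets. Applying the diagonal property to the differences, we get clopen $U_{j,i}\supseteq K_{z_{j,i}}$ with $U_{j,i}\to0$ as $i\to\infty$. Apply it again to get $U_{j,i(j)}\to0$.

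The set $\{z\in S:K_z\subseteq U_{j,i(j)}\}$ is relatively open and meets $S_j$. By the Baire category theorem, some $z$ lies in infinitely many of these sets. Then $K_z\subseteq\limsup_jU_{j,i(j)}$ is small, a contradiction. ∎

Write $C^0=C$ and $C^1=2^\omega\setminus C$. The case division in the next proof is the one that Farah and Zapletal [FZ] use to analyse the Fubini property.

**Lemma 3.7.** Suppose $I$ is nontrivial and adds no unbounded real, and let integers $h(k)\ge2$ be given. There are a positive $P_1$, a nondecreasing $w\in\omega^\omega$, clopen sets $C_n$, and maps $\kappa_{k,m}(c):2^m\to h(k)$, Borel in $c$, such that:

* **(C)** For every sequence $(m_k)$, and all $Y_k\subseteq2^{m_k}$ with $|Y_k|\ge w(k)$ infinitely often, a.e. $c\in P_1$ satisfies $\kappa_{k,m_k}(c)[Y_k]=h(k)$ infinitely often.
* **(S)** For every positive $B\subseteq P_1$ and every $l$ there is $m$ such that $B\cap\bigcap_{n\in F}C_n^i$ is positive whenever $i<2$, $F\subseteq[m,\infty)$ and $|F|\le l$.

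*Proof.* Atoms of $\mathbb B_I$ are represented by points, and there are countably many. So $\mathbb B_I$ is atomless below some positive $P$. Let $\nu$ be the submeasure of Lemma 3.6, restricted to $P$. By continuity, the clopen sets are dense for the pseudometric $\nu(A\triangle B)$.

We first obtain (C), together with Borel sets $C_n$ satisfying
$$\liminf_n\nu(B\cap C_n^i)>0\qquad(B\subseteq P_1\text{ positive},\ i<2).\tag{1}$$

*Case 1: $\nu$ is uniformly exhaustive.* By Kalton–Roberts and continuity, we may take $\nu$ to be an atomless probability measure on $P_1=P$. For each $k,m$, let the values $\kappa_{k,m}(c)(s)$, for $s\in2^m$, be independent and uniformly distributed. Choose $w$ so that $h(k)(1-1/h(k))^{w(k)}\le2^{-k}$. Then (C) follows from Borel–Cantelli. Independent sets $C_n$ of measure $1/2$ satisfy $\nu(B\cap C_n^i)\to\nu(B)/2$, which gives (1).

*Case 2: for some $\delta>0$ there are arbitrarily large finite disjoint families with $\nu\ge\delta$.* Associate with each member $A$ of these families the point
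$$(\nu(A\cap D))_{D\text{ clopen}}$$
of a compact metrizable cube. By compactness there is a point $\psi$ every neighbourhood of which contains the points of arbitrarily large disjoint families. Fix a decreasing neighbourhood base $(O_k)$ at $\psi$.

The functions $\nu(A\cap\cdot)$ are 1-Lipschitz. So $\psi$ extends to all Borel sets, and $\nu(A_k\cap B)\to\psi(B)$ whenever the point of $A_k$ lies in $O_k$. The function $\psi$ is a nonzero submeasure below $\nu$, hence is countably subadditive. By the ccc there is a positive $P_1\subseteq P$ such that $\psi(B)>0$ for every positive $B\subseteq P_1$.

For each $k,m$, choose a disjoint family with points in $O_k$, indexed by all functions $2^m\to h(k)$. Let $\kappa_{k,m}(c)$ be the index of the member containing $c$, or the zero function if there is none. Take $w\ge h$.

Given $(m_k)$ and $(Y_k)$, choose, whenever $|Y_k|\ge w(k)$, a member $A_k$ of the family for $k,m_k$ whose index maps $Y_k$ onto $h(k)$. Every positive $B\subseteq P_1$ meets all but finitely many of these $A_k$. So a.e. $c\in P_1$ lies in infinitely many of them, which proves (C). For (1), let $C_n$ be one of two disjoint sets with points in $O_n$.

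*From (1) to (S).* Restrict $\nu$ to $P_1$. Changing $C_n$ by less than $2^{-n}$, make it clopen. Pass to a subsequence such that $\psi_i(B)=\lim_n\nu(B\cap C_n^i)$ exists for all $B$ and $i$. Thin it out further so that, for $n\ge1$,
$$|\nu(D\cap C_n^i)-\psi_i(D)|<1/n$$
for all $D$ in the finite algebra generated by $C_0,\dots,C_{n-1}$ and the cylinders of length $n$.

For each $\varepsilon>0$ there is $\theta(\varepsilon)\in(0,\varepsilon]$ such that $\nu(B)\ge\varepsilon$ implies $\psi_i(B)\ge2\theta(\varepsilon)$ for both $i$. Otherwise take $B_n$ with $\nu(B_n)\ge\varepsilon$ and $\psi_i(B_n)<2^{-n}$. Their limit superior has $\nu\ge\varepsilon$ and $\psi_i=0$, contrary to (1).

Given $B$ and $l$, put $\varepsilon_0=\nu(B)/2$ and $\varepsilon_{j+1}=\theta(\varepsilon_j)$. Choose a clopen $D$ with $\nu(B\triangle D)<\varepsilon_l$. Choose $m>1/\varepsilon_l$ such that $D$ is a union of cylinders of length $m$. For $m\le n_1<\dots<n_j$ and $j\le l$, induction on $j$ gives
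$$\nu(D\cap C^i_{n_1}\cap\dots\cap C^i_{n_j})\ge\varepsilon_j.$$
Replacing $D$ by $B$ leaves a positive set. ∎

## 4. The lower bounds in Theorem A

We return to Z. Assume that $(*)$ fails, and fix $r_0$ such that
$$X=2^\omega\cap L[r_0]$$
is uncountable. The set $X$ is $\mathbf\Sigma^1_2$. Enlarge $r_0$ so that it codes the ideals, and also witnesses that they add unbounded or dominating reals, if they do.

By Transfer and Lemma 3.4, the relevant hypotheses on $I$ and $J$ hold in $L[r_0]$. We apply §3 there. The stated properties of the maps and clopen sets in Lemmas 3.2, 3.3, 3.5 and 3.7 then hold in the universe, by Transfer.

### Dominating reals: part (3)

The use of an almost disjoint family follows the treatment of Hechler forcing in [ŁR, BL1]. The game is a variant of the one for strongly dominating sets [GRSS].

Let $a:P\to[\omega]^\omega$ be sparse and hitting. For $x\in2^\omega$, let $A_x\subseteq\omega$ be the set of codes of initial segments of $x$. Put
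$$W=\{g\in P:\exists x\in X\ (a(g)\cap A_x\text{ is finite})\}.$$
Assume that all $\mathbf\Sigma^1_2$ sets are $J$-measurable. We show that every positive $G\subseteq P$ meets both $W$ and $P\setminus W$. Since $W$ is $\mathbf\Sigma^1_2$, this is a contradiction.

*There is a Cohen real over every $L[r]$.* List the nonempty binary strings as $s_n$, each infinitely often. Let $\pi(g)$ be the concatenation of the $s_n$, for $n\in a(g)$, in increasing order.

Given a dense open $U$, choose $n_0<n_1<\cdots$ such that $[t^\frown s_{n_m}]\subseteq U$ whenever $|t|\le\sum_{j\le m}|s_j|$. For a.e. $g$, infinitely many $n_m$ lie in $a(g)$. By sparseness, for large such $m$ the predecessor $j$ of $n_m$ in $a(g)$ satisfies $n_j<n_m$, so $j<m$. Hence $\pi(g)\in U$.

So the image ideal under $\pi$ contains the meagre Borel sets. Some basic open set has no small basic open subset, since otherwise the whole space would be small. On that set the image ideal is exactly the meagre ideal. By Lemma 2.1, all $\mathbf\Sigma^1_2$ sets have the Baire property. They have it simultaneously, since we can put copies of countably many sets into disjoint cylinders. Lemma 2.4 now gives Cohen reals over every $L[r]$.

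*$G$ meets $P\setminus W$.* Take $T,\rho$ from Lemma 2.2 with $a\circ\rho$ continuous. Since $a$ is hitting, each set
$$\{t\in[T]:a(\rho(t))\cap A_x\text{ is infinite}\}$$
is a dense $G_\delta$. For $x\in X$ these sets are all coded in a single $L[r]$. A Cohen real over $L[r]$ yields a $t$ in all of them. Then $\rho(t)\in G\setminus W$.

*$G$ meets $W$.* Identify infinite sets with their increasing enumerations. The analytic set $a[G]$ is the projection of a $G_\delta$ set $E\subseteq\omega^\omega\times2^\omega$.

Consider the following game. Player II first plays initial segments of $b\in\omega^\omega$ and $z\in2^\omega$, of the same positive length. In each later round, Player I plays a number $k$, and II plays the next entries $b(n)\ge k$ and $z(n)$. Player II wins if $(b,z)\in E$. The game is determined, by Wolfe's theorem on $G_\delta$ games in a suitable $L[r]$ and Shoenfield absoluteness.

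Suppose I has a winning strategy. For each $m$, only finitely many positions following it have the played part of $b$ strictly increasing with last entry $m$. Let $\varphi(m)$ bound the strategy's moves at those positions. Choose $g\in G$ such that $a(g)$ is sparse for $\varphi$, and $z$ with $(a(g),z)\in E$. By starting with long enough initial segments, II can play this pair and win, a contradiction.

So II has a winning strategy. At each of the countably many positions following it with I to move, its possible next entries $b(n)$ form an infinite set. Such a set is contained in at most one $A_x$. Choose $x\in X$ such that $A_x$ contains none of them. Then I can make II avoid $A_x$ after the opening move. The resulting $b$ is $a(g)$ for some $g\in G\cap W$. ∎

### The covering lemma

For parts (1) and (2), assume that all $\mathbf\Sigma^1_2$ subsets of the plane are $I\otimes J$-measurable. By Lemma 2.3, the $\mathbf\Sigma^1_2$ sets are simultaneously $J$-measurable. By part (3), we may assume that $J$ adds no dominating real. Fix $P_2,h,e$ from Lemma 3.5.

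Let $\Phi_k$ be the countable set of continuous maps $2^\omega\to h(k)$.

**Lemma 4.1.** Let $P_1$ be $I$-positive and let $\kappa_k:P_1\to\Phi_k$ be a sequence of Borel maps. Call a closed set $Y$ *big* if, for a.e. $c\in P_1$, $\kappa_k(c)[Y]=h(k)$ for infinitely many $k$. Then $X$ is covered by a sequence of closed sets that are not big.

*Proof.* Consider the $\mathbf\Sigma^1_2$ set
$$W=\{(c,g)\in P_1\times P_2:\exists x\in X\ \exists^\infty k\ \ e(g)(k)=\kappa_k(c)(x)\}.$$
Fix $c$, and let $r$ code $c$, $r_0$ and the maps. By (E1), the section $W_c$ is a union of $J$-small sets coded in $L[r]$. By Lemma 2.4, it is contained in a small set.

Thus every Borel subset of $W$ is in $I\otimes J$. Since $W$ is measurable, it is contained in some $N\in I\otimes J$.

The set $G=(P_1\times P_2)\setminus N$ is positive. Lemma 2.2 gives $\rho:[T]\to G$ such that each $\kappa_k(c)$ and each $e(g)(k)$ is a locally constant function of $t$, where $(c,g)=\rho(t)$. For $s\in T$ and $m\in\omega$, put
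$$Y_{s,m}=\{x:\forall(c,g)\in\rho[T_s]\ \forall k\ge m\ \ e(g)(k)\ne\kappa_k(c)(x)\}.$$
These sets are closed.

Let $x\in X$. For each $m$, the set of $t\in[T]$ such that $(c,g)=\rho(t)$ satisfies $e(g)(k)\ne\kappa_k(c)(x)$ for all $k\ge m$ is closed. These sets cover $[T]$, because $G$ misses $W$. By the Baire category theorem, one of them contains some $T_s$. So $x\in Y_{s,m}$ for some $s,m$.

Suppose that $Y_{s,m}$ is big. By (E2), for $I\otimes J$-a.e. $(c,g)\in P_1\times P_2$ there is $k\ge m$ with
$$\kappa_k(c)[Y_{s,m}]=h(k)\quad\text{and}\quad e(g)(k)\ne\bot.$$
Choose such a pair in the positive set $\rho[T_s]$. Then $e(g)(k)=\kappa_k(c)(x)$ for some $x\in Y_{s,m}$, contrary to the definition of $Y_{s,m}$. ∎

### Unbounded reals: part (2)

Take $P_1,u$ from Lemma 3.3, and let $\kappa_k(c)$ be the $u(c)(k)$-th member of $\Phi_k$. If $Y$ is infinite, then for every $k$ some member of $\Phi_k$ maps $Y$ onto $h(k)$. Let $y(k)$ be the least index of such a member. For a.e. $c$, $u(c)$ agrees with $y$ infinitely often, so $Y$ is big.

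By Lemma 4.1, $X$ is covered by a sequence of finite sets. These are ordered lexicographically, so $X$ is countable, a contradiction. ∎

### The remaining case: part (1)

By part (2), we may assume that $I$ adds no unbounded real. By (F2), being a witness to an unbounded real is a $\mathbf\Pi^1_1$ property, so no model has such a witness. The first assertion of Lemma 3.6 therefore holds in every model. Hence every positive set contains a positive compact set.

Take $P_1,w,\kappa_{k,m},C_n$ from Lemma 3.7, and put $v(k)=k\,w(k)$.

We use Raisonnier's filter [Ra]. A set $H\subseteq\omega$ is in $\mathcal F$ if there is a sequence of binary trees whose branches cover $X$ and whose splitting nodes all have length in $H$. This definition is $\mathbf\Sigma^1_3$. Intersecting trees shows that $\mathcal F$ is closed under intersections. It contains the cofinite sets. It does not contain $\emptyset$, since $X$ is uncountable.

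**Claim 1.** For every strictly increasing $(m_k)$ there is $H\in\mathcal F$ with $|H\cap m_k|\le v(k)$ for all $k$.

*Proof.* Apply Lemma 4.1 with $\kappa_k(c)(x)=\kappa_{k,m_k}(c)(x{\restriction}m_k)$, obtaining closed sets $Y_j$. By (C), there is a least $k_j\ge j$ such that $Y_j$ has fewer than $w(k)$ initial segments of length $m_k$, for every $k\ge k_j$.

Split $Y_j$ according to its initial segments of length $m_{k_j}$. Let $H$ be the set of splitting levels of all the resulting pieces. Levels below $m_k$ come only from those $j$ with $k_j<k$. There are at most $k$ such $j$, and each contributes fewer than $w(k)$ levels. ∎

**Claim 2.** For every positive compact $K\subseteq P_1$ and each $i<2$ there is $H\in\mathcal F$ with $K\cap\bigcap_{n\in H}C_n^i\ne\emptyset$.

*Proof.* Write $K_F=K\cap\bigcap_{n\in F}C_n^i$. Put $p_0=0$ and $p_{k+1}=p_k+v(k+1)+1$. Using (S), define $0=n_0<n_1<\cdots$ so that the following holds for $p_k\le j<p_{k+1}$:

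> If $F\subseteq n_j$ and $K_F$ is positive, then $K_{F\cup F'}$ is positive for every $F'\subseteq[n_{j+1},\infty)$ with $|F'|\le v(k+2)$.

Take $H$ from Claim 1 for $m_k=n_{p_k}$. By counting, for each $k$ there is $j_k\in[p_k,p_{k+1})$ such that $H$ misses $[n_{j_k},n_{j_k+1})$. Remove from $H$ its elements below $n_{j_0}$. It remains in $\mathcal F$.

The set $H\cap[n_{j_k},n_{j_{k+1}})$ is contained in $[n_{j_k+1},m_{k+2})$, so it has at most $v(k+2)$ elements. By induction on $k$, every $K_{H\cap n_{j_k}}$ is positive. By compactness, $K_H\ne\emptyset$. ∎

Now consider the $\mathbf\Sigma^1_3$ set
$$R=\{c\in P_1:\{n:c\in C_n\}\in\mathcal F\}.$$
Claim 2 with $i=0$ shows that $R$ meets every positive compact subset of $P_1$. With $i=1$ it shows the same for $P_1\setminus R$, since $\mathcal F$ is a proper filter. So $R$ is not $I$-measurable. By Lemma 2.3, $R\times2^\omega$ is not $I\otimes J$-measurable. This proves part (1). ∎

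## 5. Upper bounds and Theorem B

The following is Solovay's argument [So].

**Lemma 5.1.** Assume $(*)$. Suppose that, for some real $r$, formula $\varphi$ and ordinals $\bar\xi$,
$$(c,g)\in A\iff L[r,c,g]\models\varphi(\bar\xi,r,c,g).$$
Then $A$ is $I\otimes J$-measurable for all Suslin ccc ideals $I,J$.

*Proof.* We may assume that $r$ codes $I$ and $J$. Repeated use of $(*)$ shows that $\kappa=\aleph_6^{L[r]}$ is countable. So $M=L_\kappa[r]$ is a model.

Consider the pairs $(c,g)$ such that $c$ is $I$-generic over $M$ and $g$ is $J$-generic over $M[c]$. They form a Borel set whose complement is in $I\otimes J$. They are generic over $L[r]$ for $\mathbb B_I*\dot{\mathbb B}_J$, since $M$ contains all subsets of this forcing that lie in $L[r]$.

By the forcing theorem, such a pair is in $A$ iff its filter contains a condition forcing $\varphi$. There are countably many conditions. Each consists of a Borel set and a name for a Borel set, and so defines a Borel set of generic pairs, uniformly in the condition. Hence $A$ is measurable. ∎

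By Shoenfield absoluteness, Lemma 5.1 applies to all $\mathbf\Sigma^1_2$ sets. With Lemma 2.3, this gives the converse implications in parts (2) and (3). Theorem A is proved.

**Lower bounds in Theorem B.** By Theorem A, Some implies $(*)$. Then $\omega_1$ is a limit cardinal in $L$. Indeed, if it were $(\kappa^+)^L$, a real coding $\kappa$ would contradict $(*)$. It is a strong limit in $L$ by GCH. Under AC$_\omega$ it is also regular, hence inaccessible in $L$. Finally, $L$ satisfies ZC, and it satisfies ZFC if the universe satisfies ZF.

**Models of Z.** Given an infinite cardinal $\lambda$ in a model of Z, construct $L$ along the well-orders of the iterated power sets of $\lambda$, as in [HS, §4]. This gives a model
$$V_0=\bigcup_nL_{\lambda^{+n}}$$
of ZC+GCH. If $\lambda$ was a limit cardinal or inaccessible, it remains so. The levels $L_{\lambda^{+n}}$, for $n\ge1$, satisfy ZFC without Power Set, so set forcing over $V_0$ works as usual. For the ZF versions take $V_0=L$.

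If $R$ is a set of reals in a set-generic extension $V_0[G]$, then $L(R)$ satisfies Z. Only Separation and Power Set need an argument.

Fix $U=L_\alpha(R)$, a formula $\varphi$, and a parameter $p\in L(R)$. Close $U\cup\{U,p\}$ under Skolem functions of $L(R)$ for $\varphi$, its subformulas, and the finitely many formulas needed for condensation. The Skolem terms form a set of size $|U|$. By Separation in $V_0[G]$, equality and membership between their values are set relations. The collapse is some $L_\beta(R)$ with $\beta<|U|^+$, and it fixes $U$. Therefore
$$\{x\in U:L(R)\models\varphi(x,p)\}\in L_{|U|^+}(R).$$
This gives both axioms.

If $R$ is the set of all reals of $V_0[G]$, then $L(R)$ also satisfies DC. The usual proof applies: choose least ordinal parameters, and choose the real parameters in $V_0[G]$.

**Upper bounds in lines 1 and 2.** Let $\lambda$ be an uncountable limit cardinal of $V_0$, and let $G$ be generic for $\mathrm{Coll}(\omega,{<}\lambda)$. Put
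$$R=\bigcup_{\alpha<\lambda}\bigl(2^\omega\cap V_0[G{\restriction}\alpha]\bigr).$$
This is Solovay's construction. For singular $\lambda$ it goes back to Lévy and Truss [Tr].

For $x\in R$, the factor lemma for the collapse shows that $R$ arises in the same way from a generic over $L[x]$. The coordinatewise automorphisms that witness weak homogeneity preserve the name for $R$. So every statement in $L(R)$ about $x$ and ordinals is decided by the trivial condition over $L[x]$.

Every element of $L(R)$ is definable from $R$, ordinals and a member of $R$. It follows that the reals of $L(R)$ are exactly $R$, and that every subset of the plane in $L(R)$ has the form required in Lemma 5.1. Also $(*)$ holds, since $\lambda$ is a limit cardinal.

Hence $L(R)$ satisfies Z + All. If $\lambda$ is inaccessible, then $R$ contains all reals of $V_0[G]$, so DC holds too. Finally, All implies Some, as witnessed by the null ideal.

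**Line 3.** Shelah [Sh1, §7] constructs from CH a ccc forcing of size $\aleph_1$ after which every set of reals definable from reals and ordinals has the Baire property. The construction is a recursion of length $\omega_1$ on objects of size $\aleph_1$, and the verification uses only automorphisms and the forcing theorem. It therefore applies over $V_0$ with $\lambda=\omega$. The $L(\mathbb R)$ of the extension satisfies Z + DC + "all sets of reals have the Baire property".

Work there, and let $I,J$ be of Cohen type. An algebra with a countable dense subset embeds completely in the Cohen algebra. So $I$ and $J$ are images of the meagre ideal under Borel maps $\pi_I$ and $\pi_J$. By (F3) and the Kuratowski–Ulam theorem, $I\otimes J$ is the image of the planar meagre ideal under $\pi_I\times\pi_J$. By Lemma 2.1, every subset of the plane is $I\otimes J$-measurable. Theorem B is proved. ∎

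## 6. Further consequences on the line

**Corollary C (Z).** Let $J$ be a Suslin ccc ideal. Each of the following implies $(*)$.

1. All $\mathbf\Sigma^1_3$ subsets of $2^\omega$ are $J$-measurable, and some image ideal of $J$ is a product $I'\otimes J'$ of Suslin ccc ideals with $I'$ nontrivial and $J'$ not of Cohen type.
2. $J$ is not of Cohen type, and every relation on $2^\omega$ with nonempty sections has a Borel selector outside a $J$-small set.

The selection property in (2) is the one that Solovay [So] established in his model for measure and category.

*Proof.* Part (1) follows from Lemma 2.1 and Theorem A.

For (2), applying the hypothesis to characteristic functions shows that all subsets of $2^\omega$ are $J$-measurable. Given $A$ in the plane, select in a Borel way, for $c$ outside some $N_0\in J$, codes for Borel sets $B^c,N^c$ with $A_c\triangle B^c\subseteq N^c\in J$. The sets
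$$\{(c,g):c\notin N_0,\ g\in B^c\}\quad\text{and}\quad\{(c,g):c\in N_0\text{ or }g\in N^c\}$$
are Borel by Suslin's theorem. They witness that $A$ is $J\otimes J$-measurable. Now apply Theorem A. ∎

Whether measurability on the line alone implies $(*)$ for every Suslin ccc ideal not of Cohen type remains open.
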